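\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hk}{\operatorname{H}^{k}(n,p)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Dirac-type theorem for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_d(k)$ be the asymptotic minimum $d$-degree threshold for perfect matchings in $k$-uniform hypergraphs. Ferber and Kwan proved that this threshold remains valid relative to a random hypergraph with edge probability $p\ge\max\{n^{-k/2+\gamma},Cn^{2-k}\}$. Their argument rests on sparse hypergraph regularity and on a hypergraph version of the K\L R conjecture. We give a short, self-contained proof of the same theorem, whose only outside ingredients are the Chernoff bound and linear programming duality. The main point is that absorbers can be found by counting walks in an auxiliary graph and applying the Cauchy--Schwarz inequality once.
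\end{abstract}

\section{Introduction}

Many theorems of extremal combinatorics stay true when the complete graph or hypergraph is replaced by a sparse random one. For subgraphs of bounded size, this is explained by the general theories of Conlon and Gowers~\cite{CG16} and Schacht~\cite{Sch16}. Spanning subgraphs are harder, since no vertex can be ignored. The model result here is due to Lee and Sudakov~\cite{LS12}, who transferred Dirac's theorem on Hamiltonian cycles to random graphs. This paper is about the corresponding result for perfect matchings in $k$-uniform hypergraphs, or \emph{$k$-graphs}.

For $1\le d<k$, the \emph{minimum $d$-degree} $\delta_d(F)$ of a $k$-graph $F$ is the largest $m$ such that each set of $d$ vertices lies in at least $m$ edges. When $k$ divides $n$, write $m_d(k,n)$ for the least $m$ such that $\delta_d(F)\ge m$ forces a perfect matching in an $n$-vertex $k$-graph $F$. The \emph{Dirac threshold} is
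\[
\mu_d(k)=\limsup_{n\to\infty,\ k\mid n}\ m_d(k,n)\Big/\binom{n-d}{k-d}.
\]
(The sequence in fact converges~\cite{FK22}, but we will not use this.) We have $\mu_d(k)\ge1/2$ by the usual parity example: fix a set of about $n/2$ vertices whose size is odd, and take all $k$-sets that meet it in an even number of vertices.

The recent proofs of Feige's conjecture, combined with work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS12}, show that $\mu_d(k)=\max\{1/2,\,1-(1-1/k)^{k-d}\}$; see the account of Milojevi\'c and Sudakov~\cite{MS26}. Before this value was known, Ferber and Kwan~\cite{FK22} proved that the threshold transfers to the random $k$-graph $\Hk$, in which each $k$-subset of an $n$-set is an edge independently with probability $p$.

\begin{thm}[Ferber and Kwan]\label{thm:main}
For all integers $1\le d<k$ and all $\gamma>0$ there is $C>0$ with the following property. If $k$ divides $n$, $p\ge\max\{n^{-k/2+\gamma},Cn^{2-k}\}$ and $G\sim\Hk$, then a.a.s.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}\ there is a perfect matching in every spanning subgraph $G'\subseteq G$ satisfying
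\begin{equation}\label{eq:dirac}
\delta_d(G')\ge(\mu_d(k)+\gamma)\,p\binom{n-d}{k-d}.
\end{equation}
\end{thm}

The case $d=k-1$ had been settled by Ferber and Hirschfeld~\cite{FH20}, through a reduction to bipartite graphs. For general $d$, the proof in \cite{FK22} is the only one we know of. It uses a sparse hypergraph regularity lemma, a hypergraph extension of the embedding theorem of Conlon, Gowers, Samotij and Schacht~\cite{CGSS14} (the K\L R conjecture in random graphs), and a contraction argument that makes this theorem applicable to rooted subgraphs. It also calls on regular graphs of high girth, Montgomery's random template~\cite{Mon19}, the Aharoni--Haxell matching criterion and polynomial concentration. The same framework was later extended to loose Hamiltonian cycles by Alvarado, Kohayakawa, Lang, Mota and Stagni~\cite{AKLMS23}; see also Petrova and Truji\'c~\cite{PT24}.

We prove Theorem~\ref{thm:main} in full without any of these tools, and without using the value of $\mu_d(k)$. We quote only the Chernoff bound and linear programming duality. From \cite{FK22} we keep the overall plan, which is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS09} with absorbers arranged along a template. The main difference is that we build absorbers from a hypergraph with a reflection symmetry. Copies of such a hypergraph can be counted from below by the Cauchy--Schwarz inequality, so no embedding theorem is needed.

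Section~\ref{sec:outline} outlines the proof and says where its ideas come from. Section~\ref{sec:concentration} has two estimates on the distribution of edges, and Section~\ref{sec:almost} constructs almost-perfect matchings. In Section~\ref{sec:absorption} we reduce Theorem~\ref{thm:main} to the existence of absorbers, which we establish in Section~\ref{sec:absorbers}. Section~\ref{sec:concluding} has some closing comments.

\section{Outline of the proof}\label{sec:outline}

We set aside a small vertex set $X$ that can absorb any much smaller set, cover nearly all other vertices by a matching, and absorb the vertices left over.

\subsection{Almost-perfect matchings}

By the nibble method, it is enough to find a nearly perfect \emph{fractional} matching in which all weights are small. The dual problem concerns weightings of the vertices, and we solve it by looking at the edges through the lightest vertices, as is done for dense hypergraphs in \cite{AFHRRS12}. After rounding, a weighting takes boundedly many values. Its level sets then do the job of a regular partition.

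\subsection{Finding absorbers}

A \emph{switcher} for two vertices is a small set that can be perfectly matched together with either one of them. This is the notion of reachability of Lo and Markstr\"om~\cite{LM15}. Absorbers are easily assembled from switchers, and we find switchers in two stages.

First we show that every large vertex set contains many pairs with a switcher. We use an auxiliary graph in which one moves from one half of an edge to the other half; for odd $k$, one moves along two edges that share their middle vertex. Such graphs are familiar from the study of even covers~\cite{NV08,GKM22,HKM23}. Two walks that start at almost the same place and end at the same place form a switcher, unless a vertex is repeated. The Cauchy--Schwarz inequality gives many such pairs of walks in $G'$, and a moment calculation shows that repetitions are rare even in $G$.

Most vertices can therefore be split into boundedly many classes, with switchers inside each class, as in Han's lattice-based absorbing method~\cite{Han17}. Since $\mu_d(k)\ge1/2$, the link of any vertex meets more than half of the products of $k-1$ classes. So the links of any two vertices meet a common product, and this gives a switcher for them. This is a sparse form of the common-neighbourhood argument of H\`an, Person and Schacht~\cite{HPS09}.

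\subsection{Combining the absorbers}

Following Montgomery~\cite{Mon19} and \cite{FK22}, we obtain $X$ by attaching an absorber to each edge of a template hypergraph. An explicit template suffices: put the vertices on a line, and take all $k$-sets that lie in a short interval.

\section{Concentration lemmas}\label{sec:concentration}

Fix $d$, $k$ and $\gamma$ for the rest of the paper. Decreasing $\gamma$ strengthens Theorem~\ref{thm:main}, so we assume $\gamma<1$. Let $V$ be the vertex set of $G$, assume that $n=|V|$ is large, and put
\[
\mu=\mu_d(k),\qquad \sigma=\frac{\gamma}{12k},\qquad \ell=\lceil k/\gamma\rceil,\qquad D=pn^{k-1}.
\]
Logarithms are natural, and $a_+$ means $\max\{a,0\}$. We use the Chernoff bound in the following form (see \cite[Section~2.1]{JLR00}): if $Y$ is a sum of independent $[0,1]$-valued random variables, $\E Y\le M$ and $0<\eps\le1$, then $\Pr(|Y-\E Y|\ge\eps M)\le2\exp(-\eps^2M/3)$.

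\begin{defn}
A statement about $G'$ holds \emph{resiliently} if there is a constant $C$ such that, for $p\ge\max\{n^{-k/2+\gamma},Cn^{2-k}\}$ and $G\sim\Hk$, a.a.s.\ it holds for all spanning subgraphs $G'\subseteq G$ satisfying \eqref{eq:dirac}.
\end{defn}

If finitely many statements hold resiliently, then so does their conjunction. So in each proof below we may assume the conclusions of the lemmas that it cites.

An \emph{ordered edge} is a $k$-tuple that lists the vertices of an edge. The \emph{link} $N(x)\subseteq V^{k-1}$ of a vertex $x$ consists of the tuples $T$ such that $(x,T)$ is an ordered edge of $G'$. A set $\cB\subseteq V^{k-1}$ is \emph{$q$-simple} if $V$ can be coloured with at most $q$ colours so that membership of a tuple in $\cB$ depends only on its sequence of colours.

\begin{lem}\label{lem:upper}
Fix $q\in\mathbb N$. Resiliently, $|N(x)\cap\cB|\le p|\cB|+D/q$ for every vertex $x$ and every $q$-simple set $\cB$.
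\end{lem}

\begin{proof}
It suffices to prove this with links taken in $G$. Then $|N(x)\cap\cB|$ is a sum of independent random variables with values in $[0,(k-1)!]$, and its mean is at most $p|\cB|\le D$. By the Chernoff bound, the inequality fails with probability at most $2\exp(-D/(3q^2(k-1)!))$. There are at most $nq^n2^{q^{k-1}}$ pairs $(x,\cB)$, and $D\ge Cn$. So a union bound finishes the proof if $C$ is large.
\end{proof}

\begin{lem}\label{lem:lower}
Resiliently, for every vertex $x$ and every set $W$ of at most $3\sigma n$ vertices, at least $(1+\gamma)D/2$ tuples in $N(x)$ avoid $W$.
\end{lem}

\begin{proof}
Summing \eqref{eq:dirac} over the $d$-tuples of distinct vertices that begin with $x$ gives $|N(x)|\ge(\mu+\gamma-o(1))D$. The tuples that meet $W$ form a $2$-simple set of size at most $3k\sigma n^{k-1}=\gamma n^{k-1}/4$. By Lemma~\ref{lem:upper} with $q\ge8/\gamma$, at most $3\gamma D/8$ of them lie in $N(x)$. Now use $\mu\ge1/2$.
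\end{proof}

\section{Almost-perfect matchings}\label{sec:almost}

\begin{lem}\label{lem:almost}
Fix $\lambda>0$. Resiliently, for every set $X$ of at most $\sigma n$ vertices, some matching in $G'-X$ misses at most $\lambda n$ vertices of $V\setminus X$.
\end{lem}

A \emph{fractional matching} of a $k$-graph $F$ is a function $t\colon E(F)\to[0,1]$ such that $\sum_{e\ni v}t(e)\le1$ for each vertex $v$. Its \emph{size} is $|t|=\sum_et(e)$, and its \emph{codegree} is the maximum of $\sum_{e\ni u,v}t(e)$ over distinct vertices $u,v$. The next lemma is the theorem of Frankl and R\"odl~\cite{FR85} and Pippenger, in the fractional form due to Kahn~\cite{Kah96}. It is standard, but we include a proof in Section~\ref{subsec:nibble}.

\begin{lem}\label{lem:nibble}
For every $\eta>0$ there is $\delta>0$ such that every $k$-graph $F$ with a fractional matching $t$ of codegree at most $\delta$ has a matching with at least $|t|-\eta|V(F)|$ edges.
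\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Choose $0<\eta\le\min\{\sigma,\lambda/(3k)\}$ with $1/\eta\in\mathbb N$, take $\delta$ from Lemma~\ref{lem:nibble}, and let $K=2\,k!/(\gamma\eta^{d+1})$. We use Lemma~\ref{lem:upper} with $q$ large in terms of these constants. Put $V'=V\setminus X$.

We will show that $G'-X$ has a fractional matching of size at least $|V'|/k-2\eta n$ with all weights at most $K/D$. This is enough. Indeed, Lemma~\ref{lem:upper} with $\cB=\{y\}\times V^{k-2}$ shows that any two vertices $x,y$ lie in at most $2D/q$ edges. So the fractional matching has codegree at most $2K/q\le\delta$, and Lemma~\ref{lem:nibble} gives a matching that misses at most $3k\eta n\le\lambda n$ vertices of $V'$.

By linear programming duality, the largest size of a fractional matching with all weights at most $K/D$ is the minimum of
\begin{equation}\label{eq:dual}
w(V')+\frac KD\sum_{e\in E(G'-X)}\bigl(1-w(e)\bigr)_+
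\end{equation}
over all $w\colon V'\to[0,1]$. Here the weight of a set or tuple is the sum of the weights of its entries. So it suffices to consider $w$ with $w(V')<|V'|/k-2\eta n$, and to show that the second term of \eqref{eq:dual} is at least $n$.

Obtain $\hat w$ by rounding each value of $w$ up to a multiple of $\eta$. Split $V'$ into sets $A$ and $U$, where $A$ consists of the vertices of smallest weight, $\eta n\le|A|<\eta n+k$, and $k$ divides $|U|$. Let $F$ be the $k$-graph of \emph{all} $k$-sets $e\subseteq U$ with $\hat w(e)\ge1$. It has no perfect matching, because $\hat w(U)\le w(V')+\eta n<|U|/k$. By the definition of $\mu$, some $d$-set $S\subseteq U$ lies in at most $(\mu+o(1))n^{k-d}/(k-d)!$ edges of $F$.

Let $\cT\subseteq V^{k-d}$ consist of the tuples that meet $X\cup A$, together with the tuples $T\in U^{k-d}$ for which $\hat w(S)+\hat w(T)\ge1$. Only $o(n^{k-d})$ tuples meet $S$ or repeat a vertex, so
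\[
|\cT|\le(2k\sigma+\mu+o(1))n^{k-d}\le(\mu+\gamma/4)n^{k-d}.
\]
By \eqref{eq:dirac}, at least $(\mu+\gamma-o(1))p|A|^dn^{k-d}$ ordered edges of $G'$ lie in $A^d\times V^{k-d}$. The set $A^{d-1}\times\cT$ is $q$-simple, with colour classes $X$, $A$ and the level sets of $\hat w$ in $U$. Applying Lemma~\ref{lem:upper} to each $x\in A$, we see that at most $p|A|^d|\cT|+nD/q$ ordered edges lie in $A^d\times\cT$. Hence at least $\gamma\eta^dnD/2$ ordered edges lie in $A^d\times(V^{k-d}\setminus\cT)$.

Each such edge $e$ avoids $X$. Its first $d$ vertices are no heavier than those of $S$, so $\hat w(e)<1$, and therefore $w(e)\le\hat w(e)\le1-\eta$. Thus the second term of \eqref{eq:dual} is at least $(K/D)\cdot\eta\cdot\gamma\eta^dnD/(2\,k!)=n$.
\end{proof}

\subsection{Rounding a fractional matching}\label{subsec:nibble}

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Let $g(\delta)\in[0,1/k]$ be the least $\eta\ge0$ for which the statement holds with a given $\delta$. The function $g$ is nondecreasing, and we must show that $g_0=\lim_{\delta\to0}g(\delta)$ is zero. Fix $0<\eps<1$ and put $\beta=1-\eps$. In this proof $\delta\le1$, and implicit constants depend only on $k$ and $\eps$.

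Consider $F$ and $t$ with codegree at most $\delta$. Extend $t$ to singletons so that the total weight at every vertex is exactly $1$. Mark each edge or singleton $f$ independently with probability $1-\beta^{t(f)}$. Say that a vertex set $S$ \emph{survives} if it meets no marked set. The total weight of the sets meeting $S$ is between $|S|-\binom{|S|}2\delta$ and $|S|$. So a single vertex survives with probability $\beta$, and
\begin{equation}\label{eq:survive}
\beta^{|S|}\le\Pr(S\text{ survives})\le\beta^{|S|}+O(\delta)\qquad\text{for }|S|\le2k.
\end{equation}
The marked edges that meet no other marked set form a matching $M$. An edge $e$ belongs to $M$ with probability at least $(1-\beta^{t(e)})\beta^{k-t(e)}\ge\eps\beta^kt(e)$, so $\E|M|\ge\eps\beta^k|t|$.

Let $F'$ be induced by the surviving vertices, and give each of its edges $e$ the weight $\beta^{1-k}t(e)$. By \eqref{eq:survive}, the expected total weight is at least $\beta|t|$. The total weight at a vertex $v$ is at most
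\[
Y_v=\beta^{1-k}\sum_{e\in E(F),\ e\ni v}t(e)\,\mathbf 1[e\setminus\{v\}\text{ survives}].
\]
We have $\E Y_v\le1+O(\delta)$ by \eqref{eq:survive}. Also $\Var Y_v=O(\delta)$: if $e\cap f=\{v\}$ then the two indicators have covariance $O(\delta)$, and the sum of $t(e)t(f)$ over all other pairs of edges at $v$ is at most $k\delta$. Hence $\E(Y_v-1)_+=O(\sqrt\delta)$. By lowering weights by at most $\sum_v(Y_v-1)_+$ in total, we obtain a fractional matching of $F'$ with codegree at most $\beta^{1-k}\delta$.

Now add a largest matching of $F'$ to $M$. By the definition of $g$, the expected size of the resulting matching is at least
\[
(\eps\beta^k+\beta)|t|-\bigl(O(\sqrt\delta)+\beta g(\beta^{1-k}\delta)\bigr)|V(F)|.
\]
Since $\eps\beta^k+\beta\ge1-k\eps^2$ and $|t|\le|V(F)|/k$, it follows that $g(\delta)\le\eps^2+O(\sqrt\delta)+\beta g(\beta^{1-k}\delta)$. Letting $\delta\to0$ gives $g_0\le\eps^2+(1-\eps)g_0$, that is, $g_0\le\eps$. As $\eps$ was arbitrary, $g_0=0$.
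\end{proof}

\section{Sparse absorption}\label{sec:absorption}

Call a vertex set \emph{matchable} if it is the vertex set of a matching in $G'$.

\begin{lem}\label{lem:absorbing}
There is $\lambda>0$ such that resiliently the following holds. There is a set $X$ of at most $\sigma n$ vertices such that $X\cup L$ is matchable whenever $L\subseteq V\setminus X$, $|L|\le\lambda n$ and $k$ divides $|X\cup L|$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ and $X$ from Lemma~\ref{lem:absorbing}. By Lemma~\ref{lem:almost}, some matching in $G'-X$ covers all of $V\setminus X$ except for a set $L$ of size at most $\lambda n$. Since $k$ divides $n$, it divides $|X\cup L|$. So $X\cup L$ is matchable, and $G'$ has a perfect matching.
\end{proof}

The set $X$ will be made of the following pieces.

\begin{defn}[absorbers]
An \emph{absorber} for a $k$-set $e\subseteq V$ is a set $A\subseteq V\setminus e$ such that both $A$ and $A\cup e$ are matchable.
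\end{defn}

\begin{lem}\label{lem:absorbers}
Let $Q=5\ell k^3$. Resiliently, for every set $W$ of at most $\sigma n/2$ vertices, every $k$-set of vertices has an absorber of size at most $Q$ that is disjoint from $W$.
\end{lem}

We prove Lemma~\ref{lem:absorbers} in Section~\ref{sec:absorbers}. Here is the template on which the absorbers will be placed.

\begin{lem}\label{lem:template}
There is a $k$-graph on $\{1,\dots,2r\}$ with at most $4^k\cdot2r$ edges that has a perfect matching after the deletion of any set of even numbers, provided that $k$ divides the number of remaining vertices.
\end{lem}

\begin{proof}
Take all $k$-sets whose largest and smallest elements differ by less than $2k$. After the deletion, consecutive remaining numbers differ by at most $2$. Cut them into blocks of $k$ consecutive terms; each block is an edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
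Let $\rho=\sigma/(16\cdot4^kQ)$ and $\lambda=\rho^{k-1}\sigma/(2k^2)$. By Lemma~\ref{lem:lower}, we can greedily choose at least $\sigma n/k$ pairwise disjoint tuples in each link $N(x)$. Put each vertex into a set $Z$ independently with probability $\rho$. By the Chernoff bound, there is an outcome in which $|Z|\le2\rho n$ and every link has at least $k\lambda n$ pairwise disjoint tuples inside $Z$.

Place a copy $T$ of the template from Lemma~\ref{lem:template} on some $2|Z|$ vertices of $V$, with $Z$ as the set of even numbers. Its edges need not belong to $G'$. Using Lemma~\ref{lem:absorbers}, choose an absorber $A_e$ for each $e\in E(T)$ in turn, disjoint from $V(T)$ and from the earlier absorbers. This is possible because we use at most $4\rho n(1+4^kQ)\le\sigma n/2$ vertices altogether. Let $X$ be the union of $V(T)$ and all the $A_e$.

Now let $L$ be as in the statement. Cover the vertices of $L$ one at a time by disjoint edges whose other vertices lie in $Z$. This uses a set $Z'\subseteq Z$ of at most $(k-1)\lambda n$ vertices, so by the choice of $Z$ we never get stuck. The sizes of $X\cup L$, $L\cup Z'$ and each $A_e$ are divisible by $k$, and hence so is $|V(T)\setminus Z'|$. Thus $T-Z'$ has a perfect matching $M$. Then $X\cup L$ is partitioned into matchable sets: the set $L\cup Z'$, the sets $A_e\cup e$ for $e\in M$, and the sets $A_e$ for $e\in E(T)\setminus M$.
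\end{proof}

\section{Finding absorbers}\label{sec:absorbers}

It remains to prove Lemma~\ref{lem:absorbers}.

\begin{defn}[switchers]
For distinct vertices $x,y$, an \emph{$(x,y)$-switcher} is a set $S\subseteq V\setminus\{x,y\}$ such that both $S\cup\{x\}$ and $S\cup\{y\}$ are matchable. For $W\subseteq V$, we say that $x$ and $y$ are \emph{$W$-exchangeable} if, for every set $W'$ of at most $\log n$ vertices, some $(x,y)$-switcher of size $2\ell k-1$ is disjoint from $W\cup W'$.
\end{defn}

The next lemma, proved in Section~\ref{subsec:ladders}, is the heart of the argument. It provides many switchers, but does not let us choose the pairs that they serve.

\begin{lem}\label{lem:many}
There is $\zeta>0$ such that resiliently the following holds. If $U,W\subseteq V$ are disjoint and $|W|\le\sigma n\le|U|$, then some vertex of $U$ is $W$-exchangeable with at least $\zeta n$ other vertices of $U$.
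\end{lem}

The degree condition takes us from many pairs to all pairs.

\begin{lem}\label{lem:all}
Resiliently, for every set $W$ of at most $\sigma n$ vertices and all distinct $x,y\in W$, some $(x,y)$-switcher of size at most $4\ell k^2$ is disjoint from $W$.
\end{lem}

\begin{proof}
Take $\zeta$ from Lemma~\ref{lem:many}; we may assume $k^2\zeta<\gamma/2$. Apply that lemma repeatedly to the unused vertices of $V\setminus W$, until fewer than $\sigma n$ remain. This gives $r\le1/\zeta$ disjoint sets $\{u_i\}\cup V_i$, where $V_i$ consists of $\lceil\zeta n\rceil$ vertices that are $W$-exchangeable with $u_i$. The set $V_0=V\setminus(V_1\cup\dots\cup V_r)$ has size at most $2\sigma n+r$. A \emph{cell} is a product $V_{i_1}\times\dots\times V_{i_{k-1}}$ with all indices in $\{1,\dots,r\}$.

Let $\cB_x$ be the union of the cells that meet $N(x)$. Choose one tuple of $N(x)$ in each of these cells, and let $W_x$ be the set of $O(1)$ vertices in the chosen tuples. Let $\cB_y$ be the union of the cells that contain a tuple of $N(y)$ avoiding $W_x$. For $z\in\{x,y\}$, apply Lemma~\ref{lem:lower} to the set $V_0\cup W_x$, and Lemma~\ref{lem:upper} with $q\ge\max\{1+1/\zeta,4/\gamma\}$, to get
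\[
(1+\gamma)D/2\le|N(z)\cap\cB_z|\le p|\cB_z|+\gamma D/4 .
\]
So $\cB_x$ and $\cB_y$ both have size at least $(1/2+\gamma/4)n^{k-1}$, and they share at least $\gamma n^{k-1}/2$ tuples. The cells with a repeated index contain at most $k^2\zeta n^{k-1}$ tuples in total. Therefore some cell with distinct indices, say $V_1\times\dots\times V_{k-1}$, lies in both $\cB_x$ and $\cB_y$. It contains disjoint tuples $(a_1,\dots,a_{k-1})\in N(x)$ and $(b_1,\dots,b_{k-1})\in N(y)$.

For $1\le i\le k-1$, choose a $(u_i,a_i)$-switcher $S_i$ and a $(u_i,b_i)$-switcher $S_i'$, each of size $2\ell k-1$. By exchangeability, we can make them disjoint from each other, from $W$, and from all the vertices $a_j,b_j,u_j$. Put
\[
S=\bigcup_{i=1}^{k-1}\bigl(S_i\cup S_i'\cup\{a_i,b_i,u_i\}\bigr),
\]
so that $|S|=(k-1)(4\ell k+1)\le4\ell k^2$. The set $S\cup\{x\}$ is partitioned into the edge $\{x,a_1,\dots,a_{k-1}\}$ and the matchable sets $S_i\cup\{u_i\}$ and $S_i'\cup\{b_i\}$. So it is matchable, and symmetrically so is $S\cup\{y\}$.
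\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorbers}]
Let $e=\{x_1,\dots,x_k\}$ be the given $k$-set. By Lemma~\ref{lem:lower}, $G'$ has an edge $f=\{y_1,\dots,y_k\}$ disjoint from $W\cup e$. By Lemma~\ref{lem:all}, we can choose $(x_i,y_i)$-switchers $S_i$ of size at most $4\ell k^2$, disjoint from each other and from $W\cup e\cup f$. Let $A=f\cup S_1\cup\dots\cup S_k$, so that $|A|\le Q$. Then $A$ is partitioned into the matchable sets $S_i\cup\{y_i\}$, while $A\cup e$ is partitioned into $f$ and the matchable sets $S_i\cup\{x_i\}$.
\end{proof}

\subsection{Switchers from pairs of walks}\label{subsec:ladders}

Write $k=2s+c$ with $c\in\{0,1\}$.

\begin{defn}[ladders]
A \emph{state} is a pair $(A,B)\in V^s\times V^s$, which we also view as an element of $V^{2s}$. A \emph{step} from $(A,B)$ to $(A',B')$ consists of these two states and a \emph{rung} $R\in V^c$, where all $4s+c$ entries are distinct. (The rung is empty if $k$ is even.) The two \emph{edges} of the step are the $k$-sets $A\cup R\cup A'$ and $B\cup R\cup B'$. A \emph{walk} is a sequence of steps, each starting where the previous one ends. A step or walk \emph{lies in} a $k$-graph if all its edges belong to that $k$-graph.

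For $x,y\in V$, possibly equal, an \emph{$(x,y)$-ladder} is a walk of $2\ell$ steps from the state $(x,T)$ to the state $(y,T)$, for some $T\in V^{2s-1}$. Its \emph{inner vertices} are the entries of $T$, of the $2\ell-1$ intermediate states and of the $2\ell$ rungs. Counted with repetition, there are $2\ell k-1$ of them. The ladder is \emph{proper} if they are distinct and differ from $x$ and $y$.
\end{defn}

For example, if $k=3$ and $x\neq y$, then a proper ladder consists of a loose path from $x$ to $y$ and a loose cycle of the same length, whose $i$th edges share their middle vertex.

If $x\ne y$, then the inner vertices of a proper $(x,y)$-ladder in $G'$ form an $(x,y)$-switcher. To see this, let the states be $(A_0,B_0),\dots,(A_{2\ell},B_{2\ell})$ and the rungs $R_1,\dots,R_{2\ell}$, so that $B_0=B_{2\ell}$. The edges
\[
A_{i-1}\cup R_i\cup A_i\quad(i\text{ odd}),\qquad\qquad B_{i-1}\cup R_i\cup B_i\quad(i\text{ even})
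\]
form a matching that covers exactly $x$ and the inner vertices. The other $2\ell$ edges form a matching that covers exactly $y$ and the inner vertices.

Put
\[
\Delta=n^kp^2\ge n^{2\gamma},\qquad\qquad\kappa=n^{2\ell k-1}p^{4\ell}=\Delta^{2\ell}/n.
\]
These are roughly the expected numbers, in $G$, of steps from a given state and of proper $(x,y)$-ladders. We prove the following upper bounds in Section~\ref{subsec:count}.

\begin{lem}\label{lem:count}
If $p\ge n^{-k/2+\gamma}$, then a.a.s.\ the following holds for all $x,y,z\in V$. At most $4\kappa$ $(x,y)$-ladders lie in $G$, and at most $n^{-\gamma/2}\kappa$ of these are improper or have $z$ as an inner vertex.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $\alpha=\sigma/24$ and $\zeta=\alpha^{2\ell}/6$. In this proof we consider only steps and walks that lie in $G'-W$.

First we count the steps that start in $U\times V^{2s-1}$. By Lemma~\ref{lem:lower}, there are at least $|U|D/2$ choices for the ordered edge $(A,R,A')$. If $k$ is odd, the same lemma applied to the vertex of $R$ gives at least $D/2$ choices for $(B,B')$. If $k$ is even, there are at least $n/2$ choices for the first entry of $B$, and then at least $D/2$ for the rest of $(B,B')$. In both cases the number of steps is at least $\sigma n^{2-c}D^2/8=3\alpha\Delta n^{2s}$.

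As long as some state is the start of fewer than $\alpha\Delta$ remaining steps, delete it, together with all steps that start or end there. Steps can be reversed, so this deletes at most $2\alpha\Delta n^{2s}$ steps in total. Thus at least $\alpha\Delta n^{2s}$ of the steps we counted remain, and every remaining step can be followed by at least $\alpha\Delta$ others. So at least $n^{2s}(\alpha\Delta)^\ell$ walks of $\ell$ steps start at a state $(x,T)$ with $x\in U$.

Sort these walks into $n^{4s-1}$ classes, according to $T$ and the final state. An ordered pair of walks in the same class gives a ladder: follow the first, and then the second in reverse. Different pairs give different ladders. By the Cauchy--Schwarz inequality, the total number of $(x,y)$-ladders with $x,y\in U$ is at least
\[
\frac{\bigl(n^{2s}(\alpha\Delta)^\ell\bigr)^2}{n^{4s-1}}=6\zeta n^2\kappa .
\]
Call $(x,y)\in U^2$ \emph{rich} if $x\neq y$ and there are at least $\zeta\kappa$ $(x,y)$-ladders. By Lemma~\ref{lem:count}, each pair contributes at most $4\kappa$ to the total. The pairs that are not rich contribute at most $\zeta n^2\kappa+4n\kappa\le2\zeta n^2\kappa$, so at least $\zeta n^2$ pairs are rich. Hence for some $x\in U$ there are at least $\zeta n$ rich pairs $(x,y)$.

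Finally, a rich pair is $W$-exchangeable. Indeed, if $|W'|\le\log n$, then by Lemma~\ref{lem:count} only $o(\kappa)$ of its ladders are improper or have an inner vertex in $W'$. Any other one gives the required switcher.
\end{proof}

\subsection{Counting ladders in the random hypergraph}\label{subsec:count}

We estimate high moments by adding one ladder at a time, a method due to Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR04}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $x,y,z$, and consider the $(x,y)$-ladders in the complete $k$-graph on $V$. Let $S\supseteq\{x,y,z\}$ be a set of at most $\log^2n$ vertices. For a ladder $\Lambda$, let $v_S(\Lambda)$ be the number of its distinct vertices outside $S$, and let $e_S(\Lambda)$ be the number of its distinct edges that are not subsets of $S$. Call $\Lambda$ \emph{generic} if its inner vertices are distinct and lie outside $S$.

\begin{claim*}
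We have $n^{v_S(\Lambda)}p^{e_S(\Lambda)}\le\kappa$. If $\Lambda$ is not generic, then $n^{v_S(\Lambda)}p^{e_S(\Lambda)}\le n^{-\gamma}\kappa$.
\end{claim*}

\begin{proof}[Proof of claim]
For an index $i$ chosen below, reveal $\Lambda$ in stages: first $T$, then steps $1,\dots,i-1$, then steps $2\ell,\dots,i+1$, and last step $i$. At each stage, a vertex or edge is \emph{old} if it lies inside $S$ or appeared at an earlier stage, and \emph{new} otherwise. A stage with $a$ distinct new vertices and $b$ new edges contributes a factor $n^ap^b$ to $n^{v_S(\Lambda)}p^{e_S(\Lambda)}$.
\begin{itemize}
\item The tuple $T$ contributes at most $n^{2s-1}$, and at most $n^{2s-2}$ unless it has $2s-1$ new vertices.
\item In each step other than the last, one state is already known and $k$ further entries are revealed. If both edges are new, the step contributes $\Delta$ when it has $k$ new vertices, and at most $\Delta/n$ otherwise. All vertices of an old edge are old. So if exactly one edge is old, the step contributes at most $n^sp\le\Delta^{1/2}$, and if both are old it contributes $1$. In summary, the step contributes $\Delta$ if it has $k$ new vertices. Otherwise, and in particular if it has an old edge, it contributes at most $n^{-\gamma}\Delta$.
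\item The last step reveals only its rung. It contributes at most $n^c$, and at most $n^cp^2$ if both its edges are new.
\end{itemize}
Note that $n^{2s-1}\cdot\Delta^{2\ell-1}\cdot n^cp^2=\kappa$.

Suppose there is a step such that neither of its edges is a subset of $S$ or occurs in another step. Reveal it last. Then the product of the factors is at most $\kappa$. If $\Lambda$ is not generic, then some stage has fewer new vertices than it reveals entries, and the product is at most $n^{-\gamma}\kappa$.

Otherwise, each step has an old edge in at least one of the two orders given by $i=2\ell$ and $i=1$. In one of these orders, at least $\ell$ steps have an old edge, and at least $\ell-1$ of them are not last. The product is then at most $p^{-2}n^{-\gamma(\ell-1)}\kappa\le n^{k-\gamma\ell-\gamma}\kappa\le n^{-\gamma}\kappa$.
\end{proof}

The \emph{pattern} of a ladder records which of its inner vertices coincide, and which of them equal which elements of $S$. There are $(\log n)^{O(1)}$ patterns, and only one is generic. A pattern determines $v_S$ and $e_S$, and is shared by at most $n^{v_S}$ ladders. So the claim gives
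\begin{equation}\label{eq:weights}
\sum_{\Lambda\text{ not generic}}p^{e_S(\Lambda)}\le\tfrac12n^{-\gamma/2}\kappa,\qquad\qquad\sum_{\Lambda}p^{e_S(\Lambda)}\le2\kappa .
\end{equation}

Let $\mathcal F$ be either the family of all $(x,y)$-ladders, with $M=2\kappa$, or the family of those that are improper or have $z$ as an inner vertex, with $M=\frac12n^{-\gamma/2}\kappa$. No ladder in the second family is generic, whatever $S$ is. Let $Y$ be the number of members of $\mathcal F$ that lie in $G$. Then
\[
\E Y^j=\sum_{\Lambda_1,\dots,\Lambda_j\in\mathcal F}p^{|E(\Lambda_1)\cup\dots\cup E(\Lambda_j)|}.
\]
For $1\le j\le\lceil5\log n\rceil$, sum over $\Lambda_j$ first, and apply \eqref{eq:weights} with $S$ consisting of $x,y,z$ and the vertices of $\Lambda_1,\dots,\Lambda_{j-1}$. This gives $\E Y^j\le M\,\E Y^{j-1}$, and hence $\E Y^j\le M^j$. By Markov's inequality, $\Pr(Y>2M)\le2^{-5\log n}=o(n^{-3})$. A union bound over $x,y,z$ completes the proof.
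\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The two assumptions on $p$ have separate roles. The bound $p\ge Cn^{2-k}$ is used only in Lemma~\ref{lem:upper}, and the bound $p\ge n^{-k/2+\gamma}$ only in Lemma~\ref{lem:count}. These two lemmas are all that we use about the random hypergraph, and both are upper bounds.

In Sections~\ref{sec:absorption} and~\ref{sec:absorbers}, the degree condition enters only through Lemma~\ref{lem:lower}. So Lemma~\ref{lem:absorbing} remains true if \eqref{eq:dirac} is weakened to $\delta_1(G')\ge(1/2+\gamma)p\binom{n-1}{k-1}$. This matches the dense absorbing lemma of \cite{HPS09}, whereas the sparse absorbing lemma of \cite{FK22} assumes the full Dirac threshold.

Ferber and Kwan conjecture that Theorem~\ref{thm:main} holds with no restriction on $p$. Our proof does not extend their range. Like theirs, it relies on absorbers of bounded size, and as they point out, such absorbers are not available when $p$ is much smaller than $n^{-k/2}$.

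\end{document}
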